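\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\RR}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[The first Robin eigenvalue of quadrilaterals]{The square maximizes the first Robin eigenvalue among quadrilaterals of fixed area for every negative parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $\alpha<0$, the square is the unique maximizer of the first eigenvalue of the Laplacian with boundary condition $\partial_\nu u+\alpha u=0$ among all simple quadrilaterals of given area, convex or not. For every $N\ge3$ we also show that the regular $N$-gon is the unique maximizer among tangential polygons with at most $N$ sides and given inradius, area or perimeter. These results strengthen the negative-parameter half of the monotonicity theorem of Chen and Cheng, which compares regular polygons only with one another.

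The proof for quadrilaterals takes place in the plane of the logarithmic gradient of the ground state. A contact-set inequality, compared term by term with a power series for the area of the square, leaves only convex competitors whose angles are close to a right angle and whose perimeter is controlled. These are handled by a sharp mixed-area inequality, obtained from an explicit monotone map. No computer assistance is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $\Omega\subset\RR^2$ be a bounded Lipschitz domain and $\alpha\in\RR$. The first Robin eigenvalue is
\begin{equation}\label{eq:rayleigh}
 \lambda_1^\alpha(\Omega)=\min_{\varphi\in H^1(\Omega)\setminus\{0\}}
 \frac{\int_\Omega|\nabla\varphi|^2+\alpha\int_{\partial\Omega}\varphi^2}{\int_\Omega\varphi^2}.
\end{equation}
It is negative when $\alpha<0$, and the natural problem is then to maximize it. Bareket \cite{Bareket} conjectured that the disk is the maximizer at fixed area. Freitas and Krej\v{c}i\v{r}\'{\i}k \cite{FK} confirmed this for small $|\alpha|$ and disproved it, by means of annuli, for large $|\alpha|$. Dai, Sun and Zhang \cite{DSZ} recently located the threshold. At fixed perimeter the disk is optimal for all $\alpha<0$ \cite{AFK,Bucur}.

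The polygonal counterpart goes back to P\'olya and Szeg\H{o} \cite{PS}, who treated triangles and quadrilaterals under the Dirichlet condition. Write $P_{N,A}$ for the regular $N$-gon of area $A$. Chen and Cheng \cite[Theorem~1.1]{CC} proved that $\lambda_1^\alpha(P_{N,A})$ is strictly decreasing in $N$ for $\alpha>0$ and strictly increasing for $\alpha<0$. For $\alpha>0$ this has been upgraded by Wang \cite[Corollary~1.3]{Wang}, who showed that $P_{N,A}$ minimizes $\lambda_1^\alpha$ among all simple polygons with at most $N$ sides and area $A$. The corresponding upgrade for $\alpha<0$ would be
\begin{equation}\label{eq:conj}
 \lambda_1^\alpha(P)\le\lambda_1^\alpha(P_{N,A})
 \qquad\text{whenever $P$ has area $A$ and at most $N$ sides.}
\end{equation}

Wang's proof bounds the eigenvalue from below by cutting the polygon into cells with Neumann conditions, whereas \eqref{eq:conj} asks for an upper bound. For triangles, Krej\v{c}i\v{r}\'{\i}k, Lotoreichik and Vu \cite{KLV} obtained local optimality at weak coupling and several sufficient conditions for \eqref{eq:conj}. For $N=4$, the inequality is known for rectangles \cite{Laugesen}. Clutterbuck and Larsen-Scott \cite{CLS} proved that the square is a local maximizer among quadrilaterals, and gave asymptotic results for extreme values of $\alpha$. A difficulty in passing to all $\alpha<0$ is that, as $\alpha\to-\infty$, the eigenvalue is governed by the smallest angle \cite{LP}, while the side lengths enter only through exponentially small terms \cite{HP}.

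\subsection{Main results}
A simple polygon is the bounded open region enclosed by a simple closed polygonal curve, and its sides are the maximal segments of that curve. Our main result is \eqref{eq:conj} for $N=4$, with no restriction on the parameter or on the shape.

\begin{theorem}\label{thm:main}
Let $\alpha<0$, and let $P$ be a simple polygon of area $A$ with at most four sides. Then
\[
 \lambda_1^\alpha(P)\le\lambda_1^\alpha(P_{4,A}),
\]
with equality if and only if $P$ is a square.
\end{theorem}

Together with Wang's theorem, this shows that the square uniquely minimizes $|\lambda_1^\alpha|$ among quadrilaterals of given area for every real $\alpha\ne0$.

For general $N$ we treat tangential polygons, that is, convex polygons all of whose sides touch one circle. Here the area may be replaced by the inradius, which gives a stronger inequality. For positive parameters, the Robin torsion of tangential polygons was studied in \cite{GHLY}.

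\begin{theorem}\label{thm:tangential}
Let $\alpha<0$ and $N\ge3$. Let $P$ be a tangential polygon with at most $N$ sides, and let $R$ be the regular $N$-gon with the same inradius. Then $\lambda_1^\alpha(P)\le\lambda_1^\alpha(R)$, with equality if and only if $P$ is congruent to $R$.
\end{theorem}

No smaller regular polygon can replace $R$ for all $\alpha<0$, because a tangential polygon of inradius $\varrho$ has $\lambda_1^\alpha=2\alpha/\varrho+O(\alpha^2)$ as $\alpha\to0$.

\begin{corollary}\label{cor:sequence}
Let $\alpha<0$ and $N\ge4$. Let $P$ be a simple polygon with at most four sides, or a tangential polygon with at most $N$ sides. If $R$ is the regular $N$-gon with the same area or the same perimeter as $P$, then $\lambda_1^\alpha(P)\le\lambda_1^\alpha(R)$, with equality if and only if $P$ is congruent to $R$.
\end{corollary}

Taking for $P$ a regular $(N-1)$-gon gives the case $\alpha<0$ of the monotonicity in \cite{CC}, under both normalizations. We do not prove \eqref{eq:conj} for non-tangential polygons with five or more sides. The proof of Theorem~\ref{thm:main} uses the explicit ground state of the square.

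\subsection{Outline of the proof}
Let $u$ be the ground state of $P$, scaled so that its eigenvalue is $-2$, and put $v=\log u$ and $\sigma=-\alpha$. The square with the same eigenvalue and parameter has side $2r$, where $\tanh r=\sigma$. The goal is to show that $A\ge4r^2$.

In Section~\ref{sec:contact} we show that $\nabla v$ maps its lower contact set onto the polygon $\Pi$ that has the same outer normals as $P$ and is circumscribed about the disk of radius $\sigma$. This is the Alexandrov--Bakelman--Pucci argument in the form used by Cabr\'e \cite{Cabre} for the isoperimetric inequality. The logarithmic gradient also appears in \cite{DSZ}. The argument yields a lower bound for $A$ in terms of the perimeter and an explicit integral over $\Pi$.

This bound is not sharp, but Section~\ref{sec:series} shows that its loss is a power series in $\sigma^2$ with small coefficients. A polygon with $A\le4r^2$ must therefore have nearly perpendicular normals and a controlled isoperimetric ratio. Section~\ref{sec:dart} deduces that it is convex.

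In Section~\ref{sec:mixed} we map $\Pi$ monotonically onto a family of quadrilaterals $K_\varepsilon$ and bound the mixed area of $P$ and $K_\varepsilon$ from below. The use of sums of monotone maps to reach mixed volumes is due to Alesker, Dar and Milman \cite{ADM}. The resulting inequality is an equality for the square. It leaves only very elongated competitors, and these violate the bound of Section~\ref{sec:series}.

Section~\ref{sec:tangential} is independent of the preceding ones. It proves Theorem~\ref{thm:tangential} by transplanting the ground state of the regular polygon, and then derives Corollary~\ref{cor:sequence}.

\section{The logarithmic gradient and its contact set}
\label{sec:contact}

In Sections~\ref{sec:contact}--\ref{sec:mixed}, $P$ is a simple polygon with at most four sides, of area $A$ and perimeter $L$. Since $\lambda_1^{\alpha/t}(t\Omega)=t^{-2}\lambda_1^\alpha(\Omega)$, we may assume that
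\[
 \lambda_1^\alpha(P)=-2,\qquad \sigma:=-\alpha>0.
\]
Thus, for all $\varphi\in H^1(P)$,
\begin{equation}\label{eq:Q}
 \Q[\varphi]:=\int_P\bigl(|\nabla\varphi|^2+2\varphi^2\bigr)-\sigma\int_{\partial P}\varphi^2\ge0.
\end{equation}
On a bounded Lipschitz domain, the principal Robin eigenfunction $u$ is continuous and strictly positive on the closure \cite{AEG}. It is smooth in the interior. The function $v=\log u$ satisfies
\begin{equation}\label{eq:v}
 \Delta v=T(\nabla v)\quad\text{in }P,\qquad T(p):=2-|p|^2.
\end{equation}
Testing the weak equation for $u$ with $1/u$ gives
\begin{equation}\label{eq:balance}
 2A=\sigma L+\int_P|\nabla v|^2.
\end{equation}

Define
\[
 \Pi=\{p\in\RR^2:\ p\cdot n<\sigma\ \text{for the outer unit normal $n$ of each side of $P$}\}.
\]
This is a bounded convex polygon circumscribed about the disk $\{|p|<\sigma\}$. Let $2\theta_1,\dots,2\theta_4$ be its exterior angles, with $\theta_4=0$ if $\Pi$ is a triangle. Then
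\[
 0\le\theta_j<\frac\pi2,\qquad \theta_1+\theta_2+\theta_3+\theta_4=\pi.
\]
The segments from the origin to the vertices and to the points of tangency cut $\Pi$ into right triangles. For each $j$ there are two of them, with angle $\theta_j$ at the origin and legs $\sigma$ and $\sigma\tan\theta_j$.

\begin{lemma}[Interior contact]\label{lem:contact}
If $p\in\Pi$, the minimum of $x\mapsto v(x)-p\cdot x$ over $\overline P$ is attained only in $P$.
\end{lemma}

\begin{proof}
Suppose that it is attained at a boundary point, which we take as the origin. Near the origin, $P$ is a sector of opening $\omega\in(0,2\pi)$ whose sides have outer normals $n$ and $n'$, possibly equal. In polar coordinates put $M(\rho)=\int_0^\omega u(\rho,\phi)\dd\phi$. Testing the weak equation with radial functions gives, for small $\rho>0$,
\[
 \rho M'(\rho)=2\int_{P\cap B_\rho}u-\sigma\int_{\partial P\cap B_\rho}u.
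\]
Hence $M(\rho)=\omega u(0)-2\sigma u(0)\rho+o(\rho)$.

On the other hand, minimality gives $u(x)\ge u(0)e^{p\cdot x}\ge u(0)(1+p\cdot x)$. The integral of the unit radial vector over the arc of the sector is $-(n+n')$, so
\[
 M(\rho)\ge\omega u(0)-u(0)\rho\,p\cdot(n+n').
\]
It follows that $p\cdot(n+n')\ge2\sigma$, contrary to $p\in\Pi$.
\end{proof}

\begin{proposition}[Moment inequality]\label{prop:moment}
One has $T>0$ on $\overline\Pi$, that is,
\begin{equation}\label{eq:vertex}
 \cos2\theta_j>-(1-\sigma^2)\qquad(j=1,\dots,4).
\end{equation}
In particular $\sigma<1$. Moreover,
\begin{equation}\label{eq:moment}
 A\ge\frac\sigma2L+\int_\Pi\frac{2|p|^2}{T(p)^2}\dd p.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Gamma\subset P$ be the set of all minimum points in Lemma~\ref{lem:contact}, as $p$ ranges over $\Pi$. Then $\nabla v(\Gamma)=\Pi$, and $D^2v\ge0$ on $\Gamma$. By \eqref{eq:v}, $T\ge0$ on $\Pi$, and since $\Pi$ is open, $T>0$ on $\Pi$. The arithmetic--geometric mean inequality gives $0\le\det D^2v\le T(\nabla v)^2/4$ on $\Gamma$. By the area formula, every continuous $f\ge0$ satisfies
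\[
 \int_\Pi\frac{4f(p)}{T(p)^2}\dd p\le\int_\Gamma\frac{4f(\nabla v)}{T(\nabla v)^2}\det D^2v\le\int_Pf(\nabla v).
\]
The choice $f(p)=|p|^2$, combined with \eqref{eq:balance}, proves \eqref{eq:moment}. The choice $f=1$ shows that $T^{-2}$ is integrable on $\Pi$, so $T$ cannot vanish at a vertex. Thus $\sigma^2<2\cos^2\theta_j$, which is \eqref{eq:vertex}. Since some $\theta_j\ge\pi/4$, we get $\sigma<1$.
\end{proof}

Put
\[
 r=\artanh\sigma .
\]
The square $(-r,r)^2$ has ground state $\cosh x_1\cosh x_2$ and eigenvalue $-2$ for the parameter $-\sigma$. From now until the end of Section~\ref{sec:mixed} we assume that
\begin{equation}\label{eq:standing}
 A\le4r^2,
\end{equation}
and we prove that $P$ is then a square of side $2r$.

\section{A power-series comparison with the square}
\label{sec:series}

Let $I=L/(4\sqrt A)$. The isoperimetric inequality for polygons with at most four sides says that $I\ge1$. For $n\ge1$ set
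\[
 f_n(\phi)=(2\cos^2\phi)^{-n},\qquad
 G_n=\sum_{j=1}^4\int_{\pi/4}^{\theta_j}f_n(\phi)\dd\phi,
\]
and
\[
 c_{n-1}=\int_0^1\Bigl(\frac{1+t^2}2\Bigr)^{n-1}\dd t=2\int_0^{\pi/4}f_n,\qquad
 H_n=1+\frac13+\dots+\frac1{2n-1}.
\]
Since $f_n$ is increasing and the $\theta_j$ have mean $\pi/4$, we have $G_n\ge0$.

For $\rho^2<2$,
\[
 \int_0^\rho\frac{2s^3}{(2-s^2)^2}\dd s=\sum_{n\ge2}\frac{n-1}n\Bigl(\frac{\rho^2}2\Bigr)^n .
\]
Using polar coordinates on the right triangles of $\Pi$, we obtain
\[
 \int_\Pi\frac{2|p|^2}{T^2}\dd p=\sum_{n\ge2}\frac{n-1}n\,(4c_{n-1}+2G_n)\,\sigma^{2n}.
\]
By \eqref{eq:moment}, this positive number is at most $A-2\sigma I\sqrt A$. The function $x\mapsto x^2-2\sigma Ix$ is increasing for $x\ge2\sigma I$, so \eqref{eq:standing} shows that the number is also at most $4r^2-4\sigma rI$. Inserting the expansions
\[
 r^2=\sum_{n\ge1}\frac{H_n}n\sigma^{2n},\qquad \sigma r=\sum_{n\ge1}\frac{\sigma^{2n}}{2n-1},
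\]
we arrive at
\begin{equation}\label{eq:series}
 4\sigma r(I-1)+\sum_{n\ge2}\frac{2(n-1)}nG_n\sigma^{2n}\le\sum_{n\ge2}\ell_n\sigma^{2n},
\end{equation}
where
\[
 \ell_n=\frac4n\Bigl[H_n-\frac n{2n-1}-(n-1)c_{n-1}\Bigr].
\]

\begin{lemma}[The loss coefficients]\label{lem:loss}
One has
\[
 \ell_2=\ell_3=0,\qquad \ell_4=\frac8{105},\qquad \ell_5=\frac{32}{225},\qquad \ell_6=\frac{176}{945},
\]
and $\ell_n<1/4$ for every $n\ge2$.
\end{lemma}

\begin{proof}
Integration by parts gives $(2m+1)c_m=1+mc_{m-1}$, with $c_0=1$. Hence
\[
 c_1=\tfrac23,\qquad c_2=\tfrac7{15},\qquad c_3=\tfrac{12}{35},\qquad c_4=\tfrac{83}{315},\qquad c_5=\tfrac{146}{693},
\]
and the listed values follow. The same recursion shows by induction that $mc_m\ge1$ for $m\ge3$. It therefore suffices to check that
\[
 d_n:=1+\frac n{2n-1}+\frac n{16}-H_n>0 .
\]
The difference $d_{n+1}-d_n=\frac1{16}-\frac{2n}{4n^2-1}$ is negative for $n\le8$ and positive for $n\ge9$. So $d_n\ge d_9>2.09-2.081>0$.
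\end{proof}

Fix the angle
\[
 \delta=\tfrac12\arcsin\tfrac13>\tfrac16 .
\]
Note that $|\theta-\pi/4|<\delta$ is equivalent to $\frac12<\tan^2\theta<2$.

\begin{lemma}[The angular gain]\label{lem:gain}
If $|\theta_j-\pi/4|\ge\delta$ for some $j$, then $\frac{2(n-1)}nG_n>\ell_n$ for every $n\ge2$.
\end{lemma}

\begin{proof}
Put $x_j=\theta_j-\pi/4$ and
\[
 F(x)=\int_0^x\bigl(f_n(\tfrac\pi4+y)-1\bigr)\dd y=\int_0^x\bigl((1-\sin2y)^{-n}-1\bigr)\dd y .
\]
Since $\sum x_j=0$, we have $G_n=\sum F(x_j)$. The function $f_n$ is increasing and convex, so $F$ is convex with minimum $F(0)=0$. Jensen's inequality, applied to the other three angles, gives
\[
 G_n\ge\min\bigl\{F(-\delta)+3F(\delta/3),\ F(\delta)+3F(-\delta/3)\bigr\}.
\]
The function $F(x)-F(-x)$ is convex on $[0,\delta]$ and vanishes at $0$, so the minimum is the first entry.

The midpoint and trapezoid inequalities for the convex function $f_n$ give
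\[
 3F(\delta/3)\ge\delta\bigl((1-\sin\tfrac\delta3)^{-n}-1\bigr),\qquad
 F(-\delta)\ge\tfrac\delta2\bigl(1-(\tfrac34)^n\bigr).
\]
As $\sin(\delta/3)>\sin(1/18)>0.0555$, it follows that
\[
 \frac{2(n-1)}nG_n\ge\frac{n-1}{3n}\Bigl[1.058^n-\frac12-\frac12\Bigl(\frac34\Bigr)^n\Bigr].
\]
The right side is positive and increasing for $n\ge2$. At $n=4,5,6,7$ it exceeds $0.14$, $0.18$, $0.22$ and $0.26$, respectively. By Lemma~\ref{lem:loss}, $\ell_2=\ell_3=0$, $\ell_4<0.08$, $\ell_5<0.15$, $\ell_6<0.19$, and all later coefficients are less than $0.25$.
\end{proof}

\begin{proposition}[Restrictions on a competitor]\label{prop:restrict}
Under \eqref{eq:standing}, $P$ has four sides,
\begin{equation}\label{eq:angles}
 |\theta_j-\pi/4|<\delta\qquad(j=1,\dots,4),
\end{equation}
and
\begin{equation}\label{eq:Ibound}
 I-1<\frac1{40(1-\sigma^2)}.
\end{equation}
\end{proposition}

\begin{proof}
If \eqref{eq:angles} failed, Lemma~\ref{lem:gain} and $I\ge1$ would contradict \eqref{eq:series}. In particular no $\theta_j$ vanishes, so $P$ has four sides. Dropping the terms $G_n\ge0$ in \eqref{eq:series} and using Lemma~\ref{lem:loss}, we get
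\[
 I-1\le\frac{\sigma^7}{16r(1-\sigma^2)}.
\]

It remains to show that $\sigma^7/r<2/5$. This is clear for $r\ge5/2$. For $r\le1$ we have $\sigma^7/r\le\tanh^61<1/5$. For $1\le r\le5/2$, the identity $\log\sigma=-2\artanh(e^{-2r})$ gives
\[
 \log(r/\sigma^7)\ge\psi(r):=\log r+14e^{-2r}.
\]
The function $\psi$ is convex on this interval, because $56r^2e^{-2r}>1$ there. Since $\psi(2)>0.949$ and $|\psi'(2)|<0.013$, we conclude that $\psi>0.93>\log(5/2)$.
\end{proof}

\section{Nonconvex quadrilaterals}
\label{sec:dart}

\begin{proposition}[Convexity]\label{prop:convex}
Under \eqref{eq:standing}, $P$ is convex.
\end{proposition}

\begin{proof}
Suppose not. Let $V_1,\dots,V_4$ be the vertices in counterclockwise order, with interior angles $\omega_1,\dots,\omega_4$ and $\omega_3>\pi$. Then $\omega_1+\omega_2+\omega_4<\pi$. Measured from $V_1V_2$, the oriented sides $V_1V_2$, $V_3V_4$, $V_2V_3$, $V_4V_1$ have the directions
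\[
 0<\omega_1+\omega_4<\pi-\omega_2<\pi+\omega_1 .
\]
The exterior angles of $\Pi$ are therefore
\[
 \omega_1+\omega_4,\qquad\omega_3-\pi,\qquad\omega_1+\omega_2,\qquad\pi-\omega_1 .
\]
By \eqref{eq:angles}, each is less than $\pi/2+2\delta$. Adding the last to the first or to the third, we find $\omega_2,\omega_4<4\delta$. Hence
\begin{equation}\label{eq:wings}
 \sin(\omega_2/2)<\tfrac13,\qquad\sin(\omega_4/2)<\tfrac13 .
\end{equation}

We claim that $\sigma\le2/3$. The diagonal $V_1V_3$ cuts $P$ into the triangles $V_1V_2V_3$ and $V_1V_4V_3$. Consider one of them. Let $2\beta$ be its angle at $V_2$ or $V_4$, and let $b\le b'$ be the lengths of the two sides meeting there.

Suppose first that $b\cos\beta\ge1$. Let $\xi$ be the coordinate along the bisector of this angle, measured from its vertex. The function equal to $(1-\xi)_+$ on this triangle and to zero on the other belongs to $H^1(P)$, and \eqref{eq:Q} gives
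\[
 0\le2\tan\beta\int_0^1\bigl(1+2(1-\xi)^2\bigr)\xi\dd\xi-\frac{2\sigma}{\cos\beta}\int_0^1(1-\xi)^2\dd\xi
 =\frac{2(2\sin\beta-\sigma)}{3\cos\beta}.
\]
So $\sigma\le2\sin\beta<2/3$ by \eqref{eq:wings}.

If instead $b\cos\beta<1$, the triangle has area $bb'\sin\beta\cos\beta<(b+b')/3$. If this happens for both triangles, then $A<L/3$, and \eqref{eq:balance} gives $\sigma\le2A/L<2/3$. The claim is proved.

Now \eqref{eq:Ibound} gives $I<1.045$. But the convex hull of $P$ is a triangle of larger area and smaller perimeter, so $L^2\ge12\sqrt3\,A$ and $I>1.13$. This is a contradiction.
\end{proof}

\section{Mixed areas and convex quadrilaterals}
\label{sec:mixed}

By the last two propositions, $P$ is a convex quadrilateral. Let $n_1,\dots,n_4$ be its outer normals in cyclic order, with $2\theta_j$ the angle between $n_j$ and $n_{j+1}$. Put
\[
 q_j=\tan\theta_j,\qquad S_+=\sum_jq_j,\qquad S_-=\sum_jq_j^{-1},\qquad m=\min_jq_j^2 .
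\]
Convexity of $\tan$ and $\cot$, together with \eqref{eq:angles}, gives
\begin{equation}\label{eq:basic}
 S_\pm\ge4,\qquad \tfrac12<q_j^2<2,\qquad \tfrac12<m\le1 .
\end{equation}
Moreover, $S_+=4$ only if every $\theta_j$ equals $\pi/4$.

The vectors $n_1-n_3$ and $n_2-n_4$ are linearly independent, since they are the diagonals of a convex quadrilateral inscribed in the unit circle. We may therefore place the origin, and relabel the sides, so that the support numbers of $P$ are
\[
 h_1=h_3=x+y,\qquad h_2=h_4=x-y,\qquad y\ge0 .
\]
Consider a side with support number $x\pm y$ and an endpoint of it with exterior angle $2\theta_j$. The signed distance from the foot of the perpendicular through the origin to that endpoint is $xq_j\mp y/q_j$. Summing over the eight such pairs gives
\begin{equation}\label{eq:LA}
 L=2S_+x,\qquad A=S_+x^2-S_-y^2 .
\end{equation}

For $0\le\varepsilon<m$, let $K_\varepsilon$ be the quadrilateral with the same normals and with $(x,y)$ replaced by $(1,\varepsilon)$. Its eight signed distances $q_j\mp\varepsilon/q_j$ are positive. Support numbers add under Minkowski addition, so \eqref{eq:LA} gives
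\begin{equation}\label{eq:steiner}
 |P+sK_\varepsilon|=A+2s\,(S_+x-S_-\varepsilon y)+s^2|K_\varepsilon|\qquad(s>0).
\end{equation}

We need one elementary inequality.

\begin{lemma}\label{lem:scalar}
Let $e,e'\in[0,1]$ satisfy $e\le2e'$ and $e'\le2e$, and put
\[
 \Sigma=\tfrac12\Bigl(\sqrt{(1+e)(1-e')}+\sqrt{(1-e)(1+e')}\Bigr).
\]
Then $1-ee'\le\Sigma\le1$.
\end{lemma}

\begin{proof}
The upper bound is the arithmetic--geometric mean inequality. With $\kappa=1-ee'$ we have
\[
 2\Sigma^2=\kappa+\sqrt{\kappa^2-(e-e')^2}.
\]
If $\kappa\le1/2$, then $2\Sigma^2\ge\kappa\ge2\kappa^2$. If $\kappa>1/2$, then $(e-e')^2\le ee'/2\le4\kappa^3(1-\kappa)$. The square root is then at least $\kappa(2\kappa-1)$, and again $2\Sigma^2\ge2\kappa^2$.
\end{proof}

\begin{proposition}[Mixed-area inequality]\label{prop:mixed}
For $0\le\varepsilon\le m$,
\begin{equation}\label{eq:mixed}
 S_+x-S_-\varepsilon y\ge r\Bigl(S_+-\tfrac12S_-\varepsilon^2\Bigr).
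\end{equation}
\end{proposition}

\begin{proof}
By continuity we may assume $\varepsilon<m$.

\emph{Step 1: a monotone map from $\Pi$ onto $K_\varepsilon$.} Put
\[
 \gamma=\int_0^\sigma\frac{\dd z}{(1-z^2)^2},\qquad \Psi(\xi)=\frac1\gamma\int_0^\xi\frac{\dd z}{(1-z^2)^2}.
\]
Consider one of the eight right triangles of $\Pi$, with angle $\theta_j$ at the origin. Let $n$ be the normal of the side of $\Pi$ on which it rests, and let $\tau$ be the unit tangent pointing to its vertex on that side. With $q=q_j$, its points are
\[
 p=\xi n+q\eta\,\tau,\qquad0<\eta<\xi<\sigma .
\]
Let $h=1\pm\varepsilon$ be the support number of $K_\varepsilon$ in the direction $n$, and let $t=q\mp\varepsilon/q>0$. Then $hn+t\tau$ is the corresponding vertex of $K_\varepsilon$. Define
\[
 Y(p)=h\Psi(\xi)\,n+t\Psi(\eta)\,\tau .
\]
On the edge $\eta=0$ this is $h\Psi(\xi)n$. On the edge $\eta=\xi$ it is $\Psi(\xi)$ times the vertex of $K_\varepsilon$. Hence the eight definitions fit together to a Lipschitz map on $\overline\Pi$. It takes the eight triangles of $\Pi$ bijectively to the eight triangles of $K_\varepsilon$. In the frame $(n,\tau)$,
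\[
 DY=\operatorname{diag}(Y_1,Y_2),\qquad Y_1=h\Psi'(\xi),\qquad Y_2=\frac tq\Psi'(\eta).
\]
This matrix is uniformly positive definite. So $Y$ is strictly monotone, and $\int_\Pi\det DY=|K_\varepsilon|$.

\emph{Step 2: the mixed area.} Let $\Pi'$ be the set of $p\in\Pi$ for which the minimum point $z(p)$ in Lemma~\ref{lem:contact} is unique and $M(p):=D^2v(z(p))$ is positive definite. The minimum value is a concave function of $p$, and the minimum point is unique wherever this function is differentiable. Together with Sard's theorem for $\nabla v$, this shows that $\Pi'$ has full measure in $\Pi$. By compactness and the inverse function theorem, $\Pi'$ is open and $z$ is smooth there, with $Dz=M^{-1}$.

The map $z$ is monotone. For $s>0$, the map $z+sY$ is therefore injective on $\Pi'$, with values in $P+sK_\varepsilon$. Thus
\[
 \int_{\Pi'}\det(M^{-1}+s\,DY)\dd p\le|P+sK_\varepsilon| .
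\]
By \eqref{eq:steiner} and Step~1, the terms in $s^2$ cancel. Dividing by $s$ and letting $s\to\infty$, we get
\[
 2(S_+x-S_-\varepsilon y)\ge\int_{\Pi'}\bigl[(M^{-1})_{22}Y_1+(M^{-1})_{11}Y_2\bigr]\dd p,
\]
where the entries are taken in the frame of each triangle. Now $(M^{-1})_{ii}\ge1/M_{ii}$, and $M_{11}+M_{22}=T(p)$ by \eqref{eq:v}. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:dual}
 2(S_+x-S_-\varepsilon y)\ge\int_\Pi\frac{(\sqrt{Y_1}+\sqrt{Y_2})^2}{T(p)}\dd p .
\end{equation}

\emph{Step 3: evaluation.} On the triangle $E=\{0<\eta<\xi<\sigma\}$ put
\[
 a=1-\xi^2,\qquad b=1-\eta^2,\qquad w=\frac b{a+b},\qquad \zeta=\frac{\eta^2}{a+b},\qquad
 \dd\mu=\frac{a+b}{\gamma a^2b^2}\dd\xi\dd\eta .
\]
By symmetry in $\xi$ and $\eta$,
\[
 \mu(E)=\frac1\gamma\int_0^\sigma\!\!\int_0^\sigma\frac{\dd\xi\dd\eta}{a^2b}=r .
\]
We have $\dd p=q\dd\xi\dd\eta$ and $T=(a+b)\bigl(1-(q^2-1)\zeta\bigr)>0$. So one triangle of $\Pi$ contributes to \eqref{eq:dual} the amount
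\[
 \int_E\frac{\bigl(w\sqrt{hq}+(1-w)\sqrt t\,\bigr)^2}{1-(q^2-1)\zeta}\dd\mu .
\]
The two triangles at a vertex have the same $q$, and they carry opposite signs in $h$ and $t$. Let $\Sigma$ be as in Lemma~\ref{lem:scalar} with $e=\varepsilon$ and $e'=\varepsilon/q^2$; the lemma applies by \eqref{eq:basic}. The sum of the two numerators is
\[
 2q\bigl[1-2w(1-w)(1-\Sigma)\bigr]\ge q(1+\Sigma)\ge2q\Bigl(1-\frac{\varepsilon^2}{2q^2}\Bigr)>0 .
\]
Using $1/(1-s)\ge1+s$ for $s<1$, we deduce from \eqref{eq:dual} that
\[
 S_+x-S_-\varepsilon y\ge r\Bigl(S_+-\tfrac12S_-\varepsilon^2\Bigr)
 +\Bigl(\int_E\zeta\dd\mu\Bigr)\sum_jq_j(q_j^2-1)\Bigl(1-\frac{\varepsilon^2}{2q_j^2}\Bigr).
\]
Replacing the last factor by $1-\varepsilon^2/2$ does not increase any term of the sum. Finally, $\sum q_j^3\ge S_+^3/16\ge S_+$. The sum is therefore nonnegative, and \eqref{eq:mixed} follows.
\end{proof}

\begin{proposition}[Rigidity]\label{prop:rigid}
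Under \eqref{eq:standing}, $P$ is a square of side $2r$.
\end{proposition}

\begin{proof}
Put
\[
 \bar x=\frac xr,\qquad\bar y=\frac yr,\qquad\rho=\frac{S_-}{S_+},\qquad
 \varepsilon=\min\{\bar y,m\},\qquad Z=\varepsilon\bar y-\frac{\varepsilon^2}2\ge0 .
\]
Proposition~\ref{prop:mixed}, \eqref{eq:LA} and \eqref{eq:standing} give
\begin{equation}\label{eq:pair}
 \bar x\ge1+\rho Z,\qquad \bar x^2\le\frac4{S_+}+\rho\bar y^2\le1+\rho\bar y^2 .
\end{equation}
Squaring the first inequality and using $\bar y^2-2Z=(\bar y-\varepsilon)^2$, we obtain
\begin{equation}\label{eq:Z}
 \sqrt\rho\,Z\le\bar y-\varepsilon .
\end{equation}

\emph{Case 1: $\bar y\le m$.} Then $\varepsilon=\bar y$, so \eqref{eq:Z} forces $Z=0$ and $\bar y=0$. Now \eqref{eq:pair} gives $\bar x=1$ and $S_+=4$. Thus $P$ is a square of side $2r$.

\emph{Case 2: $\bar y>m$.} Then $\varepsilon=m$ and $m(\bar y-m)=Z-m^2/2$, so \eqref{eq:Z} becomes
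\[
 Z\,(1-m\sqrt\rho)\ge\frac{m^2}2 .
\]
Put $d=1-\sigma^2$. By \eqref{eq:vertex}, $q_j^2<\frac{1+d}{1-d}\le(1-d)^{-2}$ for every $j$, and hence $\sqrt\rho\ge1-d$. Consequently
\begin{equation}\label{eq:Zlow}
 Z\ge\frac{m^2}{2\bigl(1-m(1-d)\bigr)},
\end{equation}
and the right side increases with $m$.

If $d\ge1/9$, we insert $m\ge1/2$ in \eqref{eq:Zlow} and get
\[
 d\,Z\ge\frac d{4(1+d)}\ge\frac1{40}.
\]
Suppose that $d<1/9$. By \eqref{eq:vertex}, every exterior angle $2\theta_j$ is less than $\pi/2+\arcsin d$. These angles sum to $2\pi$, so each exceeds $\pi/2-3\arcsin d$. Thus $\cos2\theta_j<3d$, and $m\ge\frac{1-3d}{1+3d}$. Then \eqref{eq:Zlow} gives
\[
 d\,Z\ge\frac{(1-3d)^2}{2(1+3d)(7-3d)}\ge\frac{4/9}{160/9}=\frac1{40}.
\]
In both cases, \eqref{eq:standing}, \eqref{eq:LA}, \eqref{eq:pair} and \eqref{eq:basic} yield
\[
 I\ge\frac L{8r}=\frac{S_+\bar x}4\ge\frac{S_++S_-Z}4\ge1+Z\ge1+\frac1{40(1-\sigma^2)}.
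\]
This contradicts \eqref{eq:Ibound}, so Case~2 does not occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize as in Section~\ref{sec:contact}, and suppose that $P$ is not a square. By Proposition~\ref{prop:rigid}, $A>4r^2$. The square of area $A$ has first eigenvalue $-2\kappa^2$, where $\kappa>0$ solves
\[
 \kappa\tanh(\kappa\sqrt A/2)=\sigma=\tanh r .
\]
Since $\sqrt A/2>r$, we have $\kappa<1$. Hence $\lambda_1^\alpha(P_{4,A})>-2=\lambda_1^\alpha(P)$.
\end{proof}

\section{Tangential polygons and the regular sequence}
\label{sec:tangential}

We drop the earlier normalization and notation, except for $\sigma=-\alpha>0$. Fix $N\ge3$, and put $\theta_0=\pi/N$ and $q_0=\tan\theta_0$. Let $R$ be the regular $N$-gon of inradius $1$, and write $\lambda_1^\alpha(R)=-k^2$. Its ground state $U$ is determined by its restriction to
\[
 D=\{(s,t):0<s<1,\ 0<t<q_0s\}.
\]
There it solves $\Delta U=k^2U$, with $U_s=\sigma U$ on $s=1$ and Neumann conditions on the other two sides. By \cite[Lemma~2.1]{CC}, which covers every real parameter and all $\theta_0\le\pi/3$, $U$ belongs to $H^3(D)\cap C^2(\overline D)$ and is positive on $\overline D$. Set
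\[
 g(s)=U(s,0),\qquad V=U/g,\qquad b(s)=g\,(k^2g-g'')=g(s)\,U_{tt}(s,0).
\]

The next lemma is the negative-parameter analogue of \cite[Lemma~4.1]{CC}, and its proof follows the same idea.

\begin{lemma}[Transverse monotonicity]\label{lem:Ut}
One has $U_t\ge0$ in $D$, and $U_t\not\equiv0$. Consequently $V\ge1$ and $b\ge0$.
\end{lemma}

\begin{proof}
The function $f=U_t$ solves $\Delta f=k^2f$, vanishes on $t=0$, and satisfies $f_s=\sigma f$ on $s=1$. On the hypotenuse, with unit tangent $\tau=(\cos\theta_0,\sin\theta_0)$ and outer normal $\nu$, the Neumann condition gives
\[
 f_\nu=k^2\cos\theta_0\,U-\cot\theta_0\,f_\tau .
\]
Also $f(0,0)=0$ and $f(1,q_0)=\sigma q_0U(1,q_0)>0$, so $f^-=\min(f,0)$ vanishes at both ends of the hypotenuse. Testing the equation with $f^-$ gives
\[
 \int_D\bigl(|\nabla f^-|^2+k^2(f^-)^2\bigr)-\sigma\int_{\{s=1\}}(f^-)^2
 =k^2\cos\theta_0\int_{\{t=q_0s\}}Uf^-\le0 .
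\]
The form on the left is nonnegative and vanishes only on multiples of $U$. Since $f^-=0$ on $t=0$, we get $f^-\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangential}]
By scaling, assume that $P$ has inradius $1$. Let $2\theta_1,\dots,2\theta_n$, $n\le N$, be its exterior angles, and put $q_j=\tan\theta_j$. The angle bisectors cut $P$ into $n$ triangles, one on each side. On $P$ put $s=1-\operatorname{dist}(\cdot,\partial P)$, and write
\[
 \Q_P[\varphi]=\int_P\bigl(|\nabla\varphi|^2+k^2\varphi^2\bigr)-\sigma\int_{\partial P}\varphi^2 .
\]
Let $W$ be Lipschitz on $P$, and let $W_j^*(s)$ be its trace on the $j$th bisector. Integrating by parts in $s$ on each triangle, and using $g'(1)=\sigma g(1)$, we find
\begin{equation}\label{eq:gW}
 \Q_P[g(s)W]=\int_P\bigl(g^2|\nabla W|^2+bW^2\bigr)-2\sum_jq_j\int_0^1gg'\,(W_j^*)^2\dd s .
\end{equation}

Fix numbers $\mu_j>0$. On each of the two triangles adjacent to the $j$th vertex, let $t$ be the coordinate parallel to the side, measured from the point of tangency towards that vertex. Define there
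\[
 W_j=V\bigl(s,\ [\,q_0s-\mu_j(q_js-t)\,]_+\bigr).
\]
On each triangle let $W$ be the larger of the two functions belonging to its endpoints. By Lemma~\ref{lem:Ut}, $W=V(s,q_0s)$ on every bisector, so $W$ is Lipschitz on $P$.

Again by Lemma~\ref{lem:Ut}, the densities $g^2|\nabla W_j|^2+b(W_j^2-1)$ are nonnegative. We may therefore count each of them on the whole region $q_js-q_0s/\mu_j<t<q_js$, whether or not $W=W_j$ there and whether or not this region stays inside the triangle. Changing variables to $D$ in \eqref{eq:gW}, we obtain
\begin{equation}\label{eq:e}
 \Q_P[gW]\le2\sum_je(q_j,\mu_j),\qquad e(q,\mu)=\frac{C_1}\mu+\mu(1+q^2)X-qC_2,
\end{equation}
where $X=\int_DU_t^2>0$ and
\begin{align*}
 C_1&=\int_D\bigl[g^2(V_s+q_0V_t)^2+b(V^2-1)\bigr],\\
 C_2&=2\int_Dg^2V_t(V_s+q_0V_t)+\int_0^1\bigl[gg'\,V(s,q_0s)^2-sb\bigr]\dd s .
\end{align*}

To identify the constants, apply \eqref{eq:e} to $P=R$ with all $\mu_j=\mu$. Since $\Q_R\ge0$, we get $e(q_0,\mu)\ge0$ for all $\mu>0$. For $\mu=1$ we have $gW=U$ and equality holds in \eqref{eq:e}, so $e(q_0,1)=0$. Thus $e(q_0,\cdot)$ has a zero minimum at $\mu=1$, which forces
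\[
 C_1=(1+q_0^2)X,\qquad C_2=\frac{2(1+q_0^2)X}{q_0}.
\]
Now choose $\mu_j=\cos\theta_j/\cos\theta_0$. By concavity of the sine,
\[
 e(q_j,\mu_j)=\frac{2X}{\sin\theta_0\cos\theta_0}\cdot\frac{\sin\theta_0-\sin\theta_j}{\cos\theta_j}
 \le\frac{2X}{\sin\theta_0\cos\theta_0}\,(\theta_0-\theta_j),
\]
with equality only if $\theta_j=\theta_0$. Since $\sum_j(\theta_0-\theta_j)=n\theta_0-\pi\le0$, we conclude that $\Q_P[gW]<0$ unless every $\theta_j$ equals $\theta_0$. Hence $\lambda_1^\alpha(P)<-k^2$ unless $P$ is congruent to $R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sequence}]
We first show that the eigenvalue of a regular polygon does not decrease under dilation. By scaling it suffices to differentiate at inradius $1$, where \eqref{eq:rayleigh} and simplicity of the eigenvalue give
\[
 \frac{\dd}{\dd\varrho}\lambda_1^\alpha(\varrho R)\Big|_{\varrho=1}=\frac{\int_D(k^2U^2-|\nabla U|^2)}{\int_DU^2}.
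\]
The tensor $UD^2U-\nabla U\otimes\nabla U$ is divergence free, and its trace is $k^2U^2-|\nabla U|^2$. Its normal--tangential component vanishes on $\partial D$. Pair it with the vector field $(s-1,t-q_0)$, which is tangent to the two sides through $(1,q_0)$. This gives
\[
 \int_D(k^2U^2-|\nabla U|^2)=q_0\int_0^1b\dd s\ge0 .
\]

A tangential polygon with at most $N$ sides and inradius $\varrho$ has area $\varrho^2\sum\tan\theta_j\ge\varrho^2N\tan(\pi/N)$. So the regular $N$-gon of the same area has inradius at least $\varrho$, and Theorem~\ref{thm:tangential} proves the fixed-area statement for tangential polygons.

If $P$ has at most four sides, apply Theorem~\ref{thm:main}, and then apply the statement just proved to the square.

Finally, by the polygonal isoperimetric inequality, the regular $N$-gon with the perimeter of $P$ has area at least that of $P$. The fixed-perimeter statement follows by one more dilation. In each case the fixed-area comparison is strict unless $P$ is a regular $N$-gon, which gives the equality statement.
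\end{proof}

\end{document}
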